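\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\def\PP{\mathbf{P}}
\def\EE{\mathbf{E}}
\def\cG{\mathcal{G}}
\def\be{\mathbf{e}}
\def\bp{\mathbf{p}}
\def\osc{\operatorname{osc}}

\title{An area law for the multi-point functions of planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large-distance behaviour of the joint law of all the distances between $k$ random
points of the Brownian sphere, the scaling limit of random planar maps. For $k\geq4$ it obeys an area
law. For four points we prove a large deviation principle, whose rate function is a universal constant
times the squared area of a rectangle read off the six distances. For arbitrary $k$ the rate is, up to
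absolute constants, the squared area of a minimal filling of the metric by a sphere. As a consequence,
the closed formulas known for the two- and three-point functions of quadrangulations and of general
maps have no four-point analog.
\end{abstract}

\maketitle

\section{Introduction}

The metric structure of a random planar map is encoded in its {\it $k$-point functions}, which count
maps with $k$ marked vertices according to the $\binom k2$ distances between them. The two-point function
was predicted by Ambj\o rn and Watabiki \cite{AW} and computed exactly in \cite{BDG,BG12,AB13}. The
three-point function was found by Bouttier and Guitter \cite{BG08} for quadrangulations, by Fusy and
Guitter \cite{FG} for general and bipartite maps, and by Ambj\o rn and Budd \cite{AB16} for cubic maps
with random edge lengths. The formulas of \cite{BG08,FG} are rational in a parameter $x$ and in powers of
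$x$ whose exponents are linear in the distances. In particular they decay exponentially with a {\it length}.

The case $k\geq4$ has remained open, because geodesics between four points may cross (see
\cite[Sect.~1.5]{Bou} and the introduction of \cite{Budd}). Budd \cite{Budd} recently controlled crossing
geodesics between boundary vertices, in a special model with weights of alternating sign. For ordinary
random maps, the work of Le Gall \cite{LG13} and Miermont \cite{Mi13} shows that each $k$-point function
has a scaling limit: the law of the matrix $\Delta_k$ of distances between $k$ uniform points of the
Brownian sphere of unit volume. There is also a qualitative support theorem for this space, due to
Contreras Hip and Gwynne \cite{CG}. These results do not say what kind of function the four-point function is.

We show here that a new phenomenon appears at $k=4$. Any metric $D$ on four points is that of an
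$a\times b$ rectangle, with the $\ell^1$ distance and a leg attached to each corner. We prove that there
is a constant $\kappa\in(0,\infty)$ such that, as $r\to\infty$,
\begin{equation*}
\PP(\Delta_4\approx rD)=\exp\big(-\kappa\,(ab)^2\,r^4+o(r^4)\big)
\end{equation*}
(Theorem~\ref{theo:four}). When the volume fluctuates, as it does in generating functions, this becomes
$\exp(-2\sqrt\kappa\,ab\,r^2+o(r^2))$, so that the four-point function decays exponentially with an
{\it area}. For arbitrary $k$ the same holds up to absolute constants in the exponent, with $ab$ replaced
by the least area of a sphere containing $D$ (Theorem~\ref{theo:k}). It follows that the four-point
function of general maps, or of quadrangulations, is not given by a formula of the type found in
\cite{BG08,FG} in any open cone of distances (Theorem~\ref{theo:nogo}).

The main step builds one very atypical map out of many moderately atypical ones. This strategy comes from
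the work of Basu, Ganguly and Sly \cite{BGS} on upper tails in first passage percolation (see also
\cite{Ve}). A random map has no underlying lattice along which to cut. We cut instead the labelled map
given by the Miermont bijection \cite{Mi09}, into four-legged versions of the Y-diagrams of
\cite{BG08,FG}. These pieces can be reassembled along any suitable pattern, with a control on all
distances and a loss of probability that stays bounded in the scaling limit.

Section~2 describes the cutting and the gluing. In Section~3 we collect estimates on the Brownian sphere
and turn the gluing into an inequality between probabilities. The area law is proved in Section~4, for
four points (Sect.~4.1) and then for $k$ points (Sect.~4.2). Section~5 contains applications, and Section~6
lists what remains open.

\section{Cutting and gluing multi-pointed quadrangulations}

\subsection{Definitions}
Maps are drawn on the oriented sphere. The letters $c,C$ denote positive absolute constants, which may
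change from line to line. A quadrangulation with $N$ faces has \emph{weight} $12^{-N}$. It is
\emph{$k$-pointed} if it carries $k$ distinct numbered vertices $v_1,\dots,v_k$. For $k\geq3$ such an
object has no symmetry. There are $N+2$ vertices and $4N$ possible roots, so by Tutte's formula
\begin{equation}
\text{the total weight of $k$-pointed quadrangulations with $N$ faces is }\sim cN^{k-7/2}.
\label{eq:tutte}
\end{equation}

A \emph{$k$-point metric} is a matrix $D=(D_{ij})$ of distances, some of which may vanish, and $\|\cdot\|$
is the maximum norm on matrices. For $k=4$, number the points so that $D_{13}+D_{24}$ is the largest of
the three sums of this form. With indices modulo $4$, set
\begin{gather*}
a=\tfrac12(D_{13}+D_{24}-D_{14}-D_{23}),\qquad b=\tfrac12(D_{13}+D_{24}-D_{12}-D_{34}),\\
u_i=\tfrac12(D_{i,i-1}+D_{i,i+1}-D_{i-1,i+1}).
\end{gather*}
These numbers are non-negative. We call $a,b$ the \emph{sides} of $D$ and the $u_i$ its \emph{legs}.
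The quantity $D_{ij}-u_i-u_j$ equals $a$ for $ij=12,34$, equals $b$ for $ij=23,14$, and equals $a+b$ for
$ij=13,24$. This is the classical tight span of four points \cite{Dress}. The metric $D$ embeds in a tree
iff $ab=0$.

\subsection{The Miermont bijection}
A \emph{well-labelled map} is a map $M$ with integer labels $\ell$ on its vertices, which vary by at most
$1$ along edges. Suppose that its faces are $f_1,\dots,f_k$. Add in $f_i$ a vertex $v_i$, called a
\emph{source}, with label $-s_i:=\min_{f_i}\ell-1$. Join each corner of $f_i$ to its \emph{successor}, which
is the next corner around $f_i$ (in a direction fixed once and for all) with a smaller label, or $v_i$ if
there is none. Then erase the edges of $M$.

\begin{theo}[Miermont \cite{Mi09}]\label{theo:mi}
This is a bijection from well-labelled maps with $N$ edges and $k$ numbered faces to $k$-pointed
quadrangulations with $N$ faces, equipped with integer \emph{delays} $s_1,\dots,s_k$ such that
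$|s_i-s_j|<d(v_i,v_j)$ and $s_i+s_j\equiv d(v_i,v_j)\bmod 2$ for $i\neq j$.
\end{theo}

Here $d$ is the graph distance in the quadrangulation. Put $\beta_i(z)=d(z,v_i)-s_i$ and
$\delta_{ij}=d(v_i,v_j)-s_i-s_j$. By following successors one gets two standard facts. First,
\begin{equation}
\ell(z)=\min_i\beta_i(z),\quad\text{and}\quad \ell(z)=\beta_i(z)\ \text{ if $z=v_i$ or $z$ is incident to $f_i$}.
\label{eq:label}
\end{equation}
Second, if $z$ and $z'$ are joined by a portion of the contour of a face with all labels $\geq t$, then
\begin{equation}
d(z,z')\leq \ell(z)+\ell(z')-2t+2 .
\label{eq:upper}
\end{equation}
We also record the triangle inequalities
\begin{equation}
d(z,z')\geq|\beta_i(z)-\beta_i(z')|,\qquad d(z,z')\geq\delta_{ij}-\beta_i(z)-\beta_j(z').
\label{eq:lower}
\end{equation}

\subsection{Cutting a four-pointed quadrangulation}
Fix real numbers $\xi\geq1$ and $a,b\geq4K+1$, where $K\geq3$ is an absolute constant chosen in
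Lemma~\ref{lem:chart}. Let $|\cdot|$ be the $\ell^1$ norm in the plane, and let $o_1=(0,0)$,
$o_2=(a\xi,0)$, $o_3$, $o_4$ be the successive corners of $R=[0,a\xi]\times[0,b\xi]$. \emph{Side $j$} of
$R$ joins $o_j$ to $o_{j+1}$. We call $L_j$ its length and set $h_j=\lceil L_j/2+2\xi\rceil$.
A four-pointed quadrangulation with delays is \emph{admissible} if
\begin{equation}
\big|\,\delta_{ij}-|o_i-o_j|\,\big|\leq4\xi\qquad\text{for all } i\neq j .
\label{eq:adm}
\end{equation}

An \emph{X-diagram} is a well-labelled plane tree with four dangling half-edges, numbered $1,2,3,4$ in
cyclic order. It is \emph{black} if this order is counterclockwise and \emph{white} otherwise. Its
\emph{size} is its number of edges, each half-edge counting for $1/2$, and its weight is
$12^{-\text{size}}$. Its \emph{sector $i$} is the sequence of corners between the half-edges $i-1$ and $i$,
listed in the direction in which successors are sought. The edges which separate sector $j$ from sector
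$j+1$ form a path starting with the half-edge $j$, called \emph{branch $j$}. The far end of a branch is
incident to at least three sectors.

\begin{lem}\label{lem:cut}
Let $M$ be the well-labelled map of an admissible quadrangulation. The edges separating $f_j$ from
$f_{j+1}$ form a path $\Gamma_j$. Its two ends have labels $>h_j$, and one of its vertices has label
$\leq h_j$. Cutting one edge of each $\Gamma_j$ splits $M$ into a black and a white X-diagram.
\end{lem}
\begin{proof}
Take $j=1$, and let $z$ lie on a geodesic from $v_1$ to $v_2$, so that
$\beta_1(z)+\beta_2(z)=\delta_{12}$. By \eqref{eq:adm}, $\delta_{13}$ and $\delta_{24}$ exceed
$\delta_{12}$. Hence $\beta_3(z)\geq\delta_{13}-\beta_1(z)>\beta_2(z)$, and likewise
$\beta_4(z)>\beta_1(z)$. By \eqref{eq:label}, all edges of the geodesic lie in $f_1$ or $f_2$, and it
passes from $f_1$ to $f_2$ at a vertex of $M$ incident to no other face. This vertex has label
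$\delta_{12}/2\leq h_1$, and one of its edges $e_1$ separates $f_1$ from $f_2$. Define $e_2,e_3,e_4$ in the same way.

The duals of $e_1,\dots,e_4$ form a simple cycle through the four faces. Cutting these edges therefore
leaves two components, which are trees by Euler's formula. They are X-diagrams of opposite colours, with
sector $i$ lying in $f_i$, and $\Gamma_j$ is the union of their branches $j$. Choosing another edge of
$\Gamma_j$ only moves the cut along this path. Finally, an end of $\Gamma_j$ is incident to two faces
$f_i,f_{i+2}$. Its label is thus at least $\delta_{i,i+2}/2\geq(a+b-4)\xi/2>h_j$.
\end{proof}

Orient $\Gamma_j$ from its black end to its white end, and cut the edge which follows the {\it first} vertex
labelled $h_j$. The X-diagrams obtained in this way are called \emph{bricks}. In a black brick, the vertex
carrying the half-edge $j$ has label $h_j$, and the other vertices of branch $j$ have larger labels. In a
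white brick, this vertex has label $h_j$ or $h_j\pm1$.

We now give coordinates to the vertices of a brick. Let $\theta_j$ be the continuous function on
$[0,L_j]$ which vanishes at $0$, has slope $0$ within distance $K\xi$ of $\{0,L_j/2,L_j\}$, and has slope
$1$ elsewhere. The map $\theta=(\theta_1,\theta_2)$ sends $R$ onto a rectangle $R'$ with sides
$L_j-4K\xi$. If $o_i$ is an end of side $j$ and $t$ is an integer, let $\pi_{ij}(t)$ be the point of
side $j$ of $R$ at distance $\min(t_+,L_j/2)$ from $o_i$.

A corner of sector $i$ is an \emph{exit} if no later corner of the sector has a smaller label. It is an
\emph{entrance} if all earlier corners of the sector have larger labels. An exit (resp.\ entrance) has
\emph{type} $(i,j)$, where $j$ is the number of the half-edge at which the sector ends (resp.\ starts).

\begin{lem}\label{lem:chart}
If $K$ is large enough, every brick admits a map $\Phi$ from its vertices to $R'$ such that:
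\begin{itemize}
\item[(i)] $|\Phi(z)-\Phi(z')|\leq1$ if a corner at $z$ has its successor at $z'$, later in the same sector;
\item[(ii)] $\Phi(z)=\theta(\pi_{ij}(\ell(z)))$ if $z$ carries an entrance or an exit of type $(i,j)$.
\end{itemize}
Moreover, every sector contains a label $\leq K\xi$.
\end{lem}
\begin{proof}
We work in an admissible quadrangulation from which the brick was cut, and write $\simeq$, $\gtrsim$ for
relations valid up to an additive error $C\xi$. Let $z$ carry a corner of type $(i,j)$, put
$\pi=\pi_{ij}(\ell(z))$, and let $y$ be the vertex carrying the half-edge $j$. Along the sector, all labels
between this corner and the half-edge are $\geq\ell(z)$. So $\ell(z)\leq\ell(y)\leq h_j+1$, and
$d(z,y)\leq\ell(y)-\ell(z)+2$ by \eqref{eq:upper}. As $y$ is incident to $f_j$ and $f_{j+1}$, and
$\beta_i(z)=\ell(z)$, we get $\delta_{j,j+1}\leq\beta_j(z)+\beta_{j+1}(z)\leq2h_j+4$. Therefore
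\[
\beta_j(z)+\beta_{j+1}(z)\simeq L_j,\qquad |\pi-o_l|\simeq\min(\beta_l(z)_+,L_j)\quad\text{for } l=j,j+1 .
\]
Let $z'$, $(i',j')$, $\pi'$ be another such triple. We claim that $d(z,z')\gtrsim|\pi-\pi'|$. By symmetry
there are three cases, and in each we use \eqref{eq:lower}.
\begin{itemize}
\item If $j=j'$, then $d(z,z')\geq|\beta_j(z)-\beta_j(z')|\gtrsim|\pi-\pi'|$.
\item If $j=1$ and $j'=4$, let $t=\beta_1(z)$ and $t'=\beta_1(z')$. Then $d(z,z')\geq|t-t'|$ and
$d(z,z')\geq\delta_{24}-\beta_2(z)-\beta_4(z')\simeq t+t'$. So $d(z,z')\gtrsim t_++t'_+\gtrsim|\pi-\pi'|$.
\item If $j=1$ and $j'=3$, let $t=\beta_1(z)$ and $t'=\beta_4(z')$. Then $d(z,z')$ is at least
$\delta_{13}-\beta_1(z)-\beta_3(z')\simeq L_2+t'-t$, and at least
$\delta_{24}-\beta_2(z)-\beta_4(z')\simeq L_2+t-t'$. So $d(z,z')\gtrsim L_2+|t-t'|\gtrsim|\pi-\pi'|$.
\end{itemize}
We fix $K$ so that $d(z,z')\geq|\pi-\pi'|-K\xi$ in all cases.

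If the two types are equal, then $|\theta(\pi)-\theta(\pi')|\leq|\ell(z)-\ell(z')|\leq d(z,z')$. If they
differ, then in each coordinate the closed interval between $\pi$ and $\pi'$ contains an end or the midpoint
of the corresponding side. Its length is thus reduced by $\theta$ either to $0$ or by at least $K\xi$.
Hence $|\theta(\pi)-\theta(\pi')|\leq(|\pi-\pi'|-K\xi)_+\leq d(z,z')$.

So (ii) defines without ambiguity a $1$-Lipschitz map $\Phi=(\Phi_1,\Phi_2)$ on a set of vertices of the
quadrangulation. Equivalently, the real functions $\Phi_1+\Phi_2$ and $\Phi_1-\Phi_2$ are $1$-Lipschitz.
Extend each of them to a $1$-Lipschitz function on all vertices, then truncate $\Phi_1$ and $\Phi_2$ so
that $\Phi$ takes its values in $R'$. This gives (i).

Finally, the first corner of minimal label $t$ in sector $i$ is both an entrance and an exit. Its image lies
on two sides of $R'$, which forces $t\leq K\xi$.
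\end{proof}

The point of Lemma~\ref{lem:chart} is that the values in (ii) {\it do not depend on the brick}.

\subsection{Gluing bricks along a pattern}
A \emph{pattern} is a quadrangulation $G$ whose vertices have colours $1,2,3,4$, appearing in this cyclic
order or its reverse around each face, and whose edges have positive lengths, equal on opposite sides of each
face. A face is black if the order is counterclockwise, and white otherwise. Each edge separates a black
face from a white one, so both kinds are equally numerous. An edge with colours $j,j+1$ has \emph{type} $j$.

We view the faces as rectangles, and call the sum of their areas the \emph{area} of $G$. Let $d_G$ be the
distance along the edges. For a vertex $w$, the function $d_G(w,\cdot)$ extends by bilinear interpolation to a
function $F_w$ on the union of the rectangles, which is $1$-Lipschitz for the $\ell^1$ norm in each of them.

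Suppose that $G$ has no multiple edges, and that its edges of type $j$ have length $L_j-4K\xi$. Put a brick
of the right colour in each face, and join the half-edges $j$ across each edge of type $j$. The result is a
well-labelled map $M^*$, with one face for each vertex of $G$. Theorem~\ref{theo:mi} turns it into a
quadrangulation $Q^*$, with graph distance $d^*$. We identify its sources with the vertices $w$ of $G$, and
call $s_w$ their delays.

\begin{prop}\label{prop:glue}
The bricks can be recovered from $Q^*$, its sources and its delays. Moreover, for vertices $w,w'$ of $G$:
\begin{itemize}
\item[(i)] $d^*(w,w')\geq d_G(w,w')$;
\item[(ii)] if $z$ is a vertex of the brick put in a face $f$, then $d^*(w,z)$ is at least the $d_G$-distance
from $w$ to the nearest vertex of $f$;
\item[(iii)] $d^*(w,w')\leq2h_j+s_w+s_{w'}$ if $w$ and $w'$ are joined by an edge of type $j$;
\item[(iv)] $s_w\geq-K\xi$, and $s_w$ is at most the largest delay of the quadrangulations from which the
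bricks around $w$ were cut.
\end{itemize}
\end{prop}
\begin{proof}
Theorem~\ref{theo:mi} gives back $M^*$. Let $w,w'$ be joined by an edge of type $j$. Since $G$ has no
multiple edges, the edges of $M^*$ between the faces $w$ and $w'$ form a single path, made of the branches
$j$ of two bricks. Starting from the black end, the bricks meet just after the first vertex labelled $h_j$.
This determines the bricks. That vertex also proves (iii), by \eqref{eq:label}. Item (iv) follows from the
definition of the delays and the last assertion of Lemma~\ref{lem:chart}.

Use Lemma~\ref{lem:chart} to map each brick to its rectangle, and set $\Phi(w)=w$ for the sources. We claim
that the two ends of any edge of $Q^*$ are sent to points of a common rectangle, at distance at most $1$.
Then $F_w\circ\Phi$ is $1$-Lipschitz on $Q^*$, and (i) and (ii) follow.

Consider the edge issued from a corner with label $t$, in the face of $M^*$ associated with a vertex $w$ of
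colour $i$. If this corner is not an exit, Lemma~\ref{lem:chart}(i) applies. If it is an exit, its successor
is an entrance or the source $w$. If the successor is in the next sector, both corners have the same type
$(i,j)$, and their labels are $t$ and $t-1$. By Lemma~\ref{lem:chart}(ii) their images lie on the same edge
of $G$, at distance at most $1$. In all other cases some sector has all its labels $\geq t$. Then
$t\leq K\xi$, and both ends are sent to $w$.
\end{proof}

\section{Scaling limit}

\subsection{The Brownian sphere}
Take a uniform rooted quadrangulation with $N$ faces, with distances divided by $(8N/9)^{1/4}$ and with the
uniform probability on its vertices. It converges in law, for the Gromov--Hausdorff--Prokhorov topology, to the
Brownian sphere $(S,d,\mu)$ \cite{LG13,Mi13} (see \cite{LG19} for the version with measures). This is a
geodesic space homeomorphic to the sphere \cite{LGP}.

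Let $\be$ be a normalized Brownian excursion. Given $\be$, let $Z$ be Brownian motion indexed by the tree
coded by $\be$: the centred Gaussian process on $[0,1]$ with covariance $\min_{[s,t]}\be$. There is a
continuous surjection $\bp:[0,1]\to S$ which sends Lebesgue measure to $\mu$ and satisfies \cite{LG07,LG13}
\begin{equation}
d(\bp(s),\bp(t))\leq Z_s+Z_t-2\min_IZ,\qquad d(\bp(s_*),\bp(s))=Z_s-\min Z .
\label{eq:snake}
\end{equation}
Here $I$ is either arc between $s$ and $t$ in the circle $[0,1]/(0\sim1)$, and $s_*$ is the time at which
$Z$ is minimal.

Let $\Delta_k$ be the matrix of distances between $k$ independent points of law $\mu$. For a $k$-point metric $D$, set
\begin{align*}
p(D,\epsilon)&=\PP(\|\Delta_k-D\|<\epsilon),\\
\bar p(D,\epsilon)&=\PP(\text{$S$ contains $k$ points whose distance matrix $D'$ satisfies }\|D'-D\|<\epsilon).
\end{align*}
Let $N_\rho$ be the largest number of points of $S$ at mutual distances $\geq\rho$.

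\subsection{Two preliminary estimates}

\begin{lem}\label{lem:osc}
There is an absolute constant $C_1$ such that
\begin{equation}
\PP(N_\rho\geq n)\leq e^{-n}\qquad\text{for all integers $n\geq4$ with } n\rho^4\geq C_1 .
\label{eq:pack}
\end{equation}
Moreover, for $r$ large enough and all $k,D,\epsilon$,
\begin{equation}
\PP(\operatorname{diam}S>r^5)\leq e^{-cr^5},\qquad
\bar p(D,\epsilon)\leq r^{20k}\,p(D,\epsilon+\tfrac12)+e^{-cr^5}.
\label{eq:equiv}
\end{equation}
\end{lem}
\begin{proof}
Let $I_1,\dots,I_m$ be intervals with disjoint interiors, and let $Z(I_i)$ be the increment of $Z$ on $I_i$.
Given $\be$, this is the integral of a white noise along a path of the tree. The path has length at most
$2\osc_{I_i}\be$ and is contained in the image of $I_i$. For the length measure, almost every point of the
tree has two preimages, and so belongs to at most two of these paths. Hence, for real $\lambda_i$,
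\[
\operatorname{Var}\Big(\sum\lambda_iZ(I_i)\,\Big|\,\be\Big)\leq4\sum\lambda_i^2\osc_{I_i}\be .
\]
Taking $\lambda_i=\pm|I_i|^{-1/4}$ and summing over the signs, we get
\begin{equation}
\EE\exp\Big(\sum\frac{|Z(I_i)|}{|I_i|^{1/4}}\Big)\leq2^m\,\EE\exp\Big(2\sum\frac{\osc_{I_i}\be}{|I_i|^{1/2}}\Big)\leq C^m .
\label{eq:expmom}
\end{equation}
For the last bound, write $\be_t$ as the Euclidean norm of $W_t-tW_1$, with $W$ a three-dimensional Brownian
motion. The sum is then at most $\sqrt m\,\|W_1\|_2$ plus $m$ independent copies of $\osc_{[0,1]}W$, and the
Cauchy--Schwarz inequality applies.

Let $h\leq1$ and $T=\rho h^{-1/4}\geq1$. Up to its endpoints, an interval is a union of dyadic intervals with
at most two of each length. So an interval of length $\leq h$ on which $\osc Z\geq\rho$ contains a dyadic
interval $I$ with $|Z(I)|\geq c\rho(|I|/h)^{1/8}$, that is, $|Z(I)|/|I|^{1/4}\geq cT(h/|I|)^{1/8}$. By
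\eqref{eq:expmom} and a union bound, the probability that there are $m$ such intervals with disjoint
interiors is at most
\begin{equation}
\frac{C^m}{m!}\Big(\sum_{j:\,2^jh\geq1}2^je^{-cT(2^jh)^{1/8}}\Big)^m\leq\Big(\frac{Ce^{-cT}}{mh}\Big)^m .
\label{eq:osc}
\end{equation}

By \eqref{eq:snake}, the image of an interval $I$ has diameter at most $2\osc_IZ$. If $N_\rho\geq n$, there
are thus $n-1$ consecutive intervals with $\osc Z\geq\rho/2$, and at least $n/4$ of them have length $\leq4/n$.
So \eqref{eq:osc} gives \eqref{eq:pack}. With $m=h=1$ it gives the bound on the diameter. With $m=1$,
$h=r^{-20}$ and $\rho=1/8$, it shows that all open balls of radius $1/4$ have mass $\geq r^{-20}$, except with
probability $e^{-cr^5}$. This gives the last bound.
\end{proof}

The lower bounds in Proposition~\ref{prop:glue} hold for arbitrary bricks. To get matching upper bounds
from (iii), we need bricks with small delays. They come from quadruples with no legs.

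\begin{lem}\label{lem:loop}
Let $D^{a,b}$ be the four-point metric with sides $a,b\geq1$ and legs $0$. There is $V\geq1$ such that
$\PP(\|V^{1/4}\Delta_4-D^{a,b}\|<1)>0$.
\end{lem}
\begin{proof}
Let $\epsilon>0$ be small. Given $\be$, the function
$\psi(s)=-3\operatorname{Cov}(Z_s,Z_{1/2})/\operatorname{Var}(Z_{1/2})$ is in the Cameron--Martin space of $Z$.
So $\sup|Z-\psi|<\epsilon$ with positive probability, and we work on this event. The function $\psi$ goes
monotonically from $0$ to $-3$ and monotonically back. Put $y=\bp(s_*)$ and $y'=\bp(0)$. By \eqref{eq:snake},
$d(y,y')>2$, $\operatorname{diam}S\leq7$, and the set $B=\{|d(y,\cdot)-1|<\epsilon\}$ has diameter at most $6\epsilon$.

Call a loop \emph{essential} if it is not contractible in the annulus $S\setminus\{y,y'\}$. The set $B$ contains
an essential loop, by the Mayer--Vietoris sequence for the cover of $S$ by $\{d(y,\cdot)<1+\epsilon\}$ and
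$\{d(y,\cdot)>1-\epsilon\}$. By compactness, loops of small enough diameter at distance $\geq1/2$ from
$\{y,y'\}$ are not essential. We may therefore replace our loop by a geodesic polygon with vertices in $B$,
and decompose this polygon into geodesic triangles. One of these is essential. It has length at most
$18\epsilon$ and stays at distance $\geq3/4$ from $\{y,y'\}$.

For a loop $\gamma$ of length $|\gamma|$, put $\varphi(\gamma)=d(\gamma,\{y,y'\})-1/2$. Let $\iota$ be the
infimum of $|\gamma|/\varphi(\gamma)$ over essential loops with $\varphi(\gamma)>0$, and let $\eta=72\epsilon$.
By the above, $\iota>0$, and we can choose such a loop with
$|\gamma|/\varphi(\gamma)\leq\min(\eta,(1+\eta)\iota)$. Take two points $z,z'$ which cut $\gamma$ into arcs
of lengths $l\leq l'$, and join them by a geodesic. One of the two resulting loops, $\gamma'$, is essential.
It satisfies $|\gamma'|\leq l'+d(z,z')$ and $\varphi(\gamma')\geq\varphi(\gamma)-|\gamma|\geq(1-\eta)\varphi(\gamma)$. Hence
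\[
l'+d(z,z')\geq\iota\,\varphi(\gamma')\geq\frac{1-\eta}{1+\eta}\,|\gamma|,
\qquad\text{so that}\qquad l-2\eta|\gamma|\leq d(z,z')\leq l .
\]
Let $\tau=|\gamma|/(2a+2b)$, and cut $\gamma$ into four arcs of lengths $\tau a,\tau b,\tau a,\tau b$. For
$\epsilon$ small we have $\tau<1$, and the distance matrix $D'$ of the four cut points satisfies
$\|D'/\tau-D^{a,b}\|<1$. This open condition still holds for some rational $\tau<1$, hence with positive
probability for a deterministic one. As $\mu$ has full support, $V=\tau^{-4}$ works.
\end{proof}

\subsection{The gluing inequality}

\begin{prop}\label{prop:main}
Let $G_0$ be a pattern of area $2\alpha$, and let $D_0$ be the matrix of $d_{G_0}$-distances between some of
its vertices. There is a constant $C_0$, depending only on $G_0$, with the following property. Let
$0<\epsilon\leq1$ and $V\geq1$. Let $D$ be a four-point metric with sides $a,b\geq C_0/\epsilon$, such that
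$p:=\PP(\|V^{1/4}\Delta_4-D\|<1)>0$. Then
\[
\liminf_{r\to\infty}\frac1{r^4}\log\bar p(rD_0,\epsilon r)\ \geq\ \frac{V\alpha^2}{(ab)^2}\Big(\log p-C_0\log(V\|D\|)\Big).
\]
\end{prop}
\begin{proof}
Put $\Lambda=\|D\|\geq a+b$. Let $n$ be a large integer and $\xi=(8n/9)^{1/4}$. The value of $C_0$ may
increase from line to line.

\smallskip
{\it Two stocks of bricks.} Let $Vn\leq N\leq(1+1/\Lambda)Vn$. For $n$ large, a proportion at least $p/2$ of
the four-pointed quadrangulations with $N$ faces satisfy $|d(v_i,v_j)-\xi D_{ij}|\leq2\xi$ for all $i,j$. Each
of them has at least $c\xi^4$ choices of delays with $|s_i-u_i\xi|\leq\xi$ and the right parities. These
delays satisfy the conditions of Theorem~\ref{theo:mi}, as well as \eqref{eq:adm}. By \eqref{eq:tutte}, we
obtain admissible quadrangulations of total weight at least $cp\Lambda^{-1}n^{5/2}$.

Each of them is determined by its two bricks. At the cost of a factor $C\Lambda$, we keep only those whose
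black brick has its size in a suitable interval of length $Vn/\Lambda$. We get a set of black bricks and a set
of white bricks, called \emph{ordinary}, whose total weights satisfy
\[
W_\bullet W_\circ\geq c\,p\,\Lambda^{-2}n^{5/2}.
\]
The sizes of any black and any white ordinary bricks add up to $Vn$, with a relative error at most $2/\Lambda$.
They were cut from quadrangulations with delays $\leq(\Lambda+1)\xi$.

We do the same with $D^{a,b}$ and the volume given by Lemma~\ref{lem:loop}. This yields \emph{special} bricks,
of size $O(n)$, cut from quadrangulations with delays $\leq\xi$, and with $W'_\bullet W'_\circ\geq c'n^{5/2}$.
Here and below, $c'>0$ and the constants in $O(\cdot)$ may depend on $G_0,D,V$, but not on $n$ or on the
parameter $t$ introduced next.

\smallskip
{\it The pattern.} Let $t$ be large. Divide each edge of $G_0$ of length $\lambda$ into an odd number of
edges, namely $2\lfloor t\lambda/(2a)\rfloor+1$ for types $1,3$ and $2\lfloor t\lambda/(2b)\rfloor+1$ for
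types $2,4$. Divide each face accordingly into a grid. The colouring extends, since these numbers are odd.
Giving length $L_j-4K\xi$ to the new edges of type $j$, we get a pattern $G$ without multiple edges. It has
$2m$ faces and $2m+2$ vertices, with $m\sim t^2\alpha/(ab)$.

Put special bricks in the $O(t)$ faces which touch an edge of $G_0$, and in $O(t)$ further faces so as to use
as many black as white ones. Put ordinary bricks in all other faces. For $t$ large, $Q^*$ has $N$ faces with
$|N/(mVn)-1|\leq3/\Lambda$.

By Proposition~\ref{prop:glue}(iii) and (iv), consecutive sources along an edge of $G_0$ of type $j$ are at
distance at most $L_j+8\xi$. This bounds from above the distances between vertices of $G_0$.
Proposition~\ref{prop:glue}(i) bounds them from below, since dividing rectangles into grids creates no
shortcut (by bilinear interpolation). So the matrix $D^*$ of distances between the marked vertices satisfies, for $t$ large,
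\begin{equation}
\|D^*-t\xi D_0\|\leq C_0\,t\xi/\min(a,b).
\label{eq:Dstar}
\end{equation}

\smallskip
{\it Counting.} The possible assignments of bricks have total weight at least
\[
(cp\Lambda^{-2}n^{5/2})^m\,e^{-O(t)}.
\]
We now forget all the delays, and all the sources but three. We bound the number of assignments which lead
to a given tri-pointed quadrangulation. By Proposition~\ref{prop:glue}, it suffices to restore the delays
and the sources. Each delay takes at most $C\Lambda\xi$ values.

We restore the sources one at a time, each being a neighbour in $G$ of a source $w$ already known. By
(iii), the new source lies within distance $C\Lambda\xi$ of $w$. The edges of $G$ have length $\geq\xi$, and
$G$ is a square grid away from the vertices of $G_0$, which are far apart. So by (ii), if the choices made so
far can be completed at all, this ball meets at most $C_0\Lambda^2$ bricks. It then contains at most
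$C_0\Lambda^2Vn$ vertices, except for the $O(t)$ vertices $w$ close to special bricks, for which it contains
$O(n)$. The number of assignments is therefore at most
\[
(C_0\Lambda^2Vn)^{2m-1}(C\Lambda\xi)^{2m+2}\,e^{O(t)}\leq(C_0\Lambda^6V^2)^m\,n^{5m/2-1/2}\,e^{O(t)} .
\]
So the tri-pointed quadrangulations that we have built have total weight at least $q\,n^{1/2}$, where
\[
q=\big(p\,(V\Lambda)^{-C_0}\big)^m\,e^{-O(t)} .
\]
By \eqref{eq:tutte}, all tri-pointed quadrangulations with at most $2mVn$ faces have total weight
$O(\sqrt{mn})$. {\it The powers of $n$ cancel.} Hence there is $N=N(n)$, with $|N/(mVn)-1|\leq3/\Lambda$, such that a
uniform rooted quadrangulation with $N$ faces contains vertices satisfying \eqref{eq:Dstar} with probability
at least $q\,e^{-O(t)}$.

\smallskip
{\it The limit.} Given a large $r$, take $t^2=V\alpha r^4/(ab)$. Then $m\sim V\alpha^2r^4/(ab)^2$ and
$t/(mV)^{1/4}\sim r$. If $\min(a,b)\geq C_0/\epsilon$, then \eqref{eq:Dstar} implies
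$\|(8N/9)^{-1/4}D^*-rD_0\|\leq\epsilon r/2$. The existence of such points is a closed condition for the
Gromov--Hausdorff topology. Letting $n\to\infty$, we get $\bar p(rD_0,\epsilon r)\geq q\,e^{-O(t)}$. Since
$t=O(r^2)$, the result follows.
\end{proof}

\section{Four-point and $k$-point functions}

\subsection{The four-point function}
Define
\begin{equation}
\kappa=\lim_{T\to\infty}\ \inf\Big\{\frac{-\log p(D,1)}{(ab)^2}\ :\ \min(a,b)\geq T,\ \|D\|\leq(ab)^3\Big\}\in[0,\infty],
\label{eq:kappa}
\end{equation}
where $D$ runs over four-point metrics and $a,b$ are its sides.

Fix $\alpha,\eta>0$, and let $E_r$ be the event that $S$ contains a quadruple with $\min(a,b)\geq\eta r$ and
$ab\geq\alpha r^2$. By \eqref{eq:equiv}, we may assume that $\operatorname{diam}S\leq r^5$, up to an event of
probability $e^{-cr^5}$. The relevant metrics then satisfy $\|D\|\leq(ab)^3$ for $r$ large. They are covered by
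$Cr^{30}$ open balls of radius $1/2$ centred at such metrics. Applying \eqref{eq:equiv} and
\eqref{eq:kappa} to each ball gives
\begin{equation}
\limsup_{r\to\infty}\frac1{r^4}\log\PP(E_r)\leq-\kappa\,\alpha^2 .
\label{eq:U}
\end{equation}

In the other direction, apply Proposition~\ref{prop:main}, with $V=1$, to a sequence of metrics $D$ which
realizes the limit \eqref{eq:kappa}. Along this sequence $\log\|D\|=o((ab)^2)$. For every pattern of area
$2\alpha$, every matrix $D_0$ of distances in it, and every $\epsilon>0$, we obtain
\begin{equation}
\liminf_{r\to\infty}\frac1{r^4}\log p(rD_0,\epsilon r)\geq-\kappa\,\alpha^2 .
\label{eq:L}
\end{equation}
Here we used \eqref{eq:equiv} to pass from $\bar p$ to $p$. These two bounds lead to our main result.

\begin{theo}[Area law for four points]\label{theo:four}
We have $0<\kappa<\infty$. For every non-empty bounded set $U$ which is open in the set of four-point metrics,
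\[
\lim_{r\to\infty}\frac1{r^4}\log\PP(\Delta_4\in rU)=-\kappa\,\inf_{D\in U}\big(a(D)\,b(D)\big)^2 .
\]
\end{theo}
\begin{proof}
Take for $G_0$ two unit squares glued along their boundaries. Its four vertices have sides $a=b=1$. By
Lemma~\ref{lem:loop} and Proposition~\ref{prop:main}, $\PP(E_r)\geq e^{-O(r^4)}$ for $\alpha=\eta=1/2$. So
$\kappa<\infty$ by \eqref{eq:U}.

The upper bound is trivial if the infimum is $0$. Otherwise $\min(a,b)$ is bounded below on $U$, because $U$
is bounded, and \eqref{eq:U} applies.

For the lower bound it is enough, by continuity of $ab$, to treat a metric $D_0\in U$ whose sides $a,b$ and
legs $u_i$ are all positive. For $\eta$ small, attach to the rectangle $[0,a]\times[0,b]$ the four arms
\begin{gather*}
[-u_1,0]\times[0,\eta],\qquad[a,a+u_2]\times[0,\eta],\\
[a,a+u_3]\times[b-\eta,b],\qquad[-u_4,0]\times[b-\eta,b].
\end{gather*}
Cut the rectangle at heights $\eta$ and $b-\eta$. Colour the vertices of the resulting seven rectangles
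according to the parities of their row and column, and glue two copies of this figure along their boundaries.
This is a pattern of area $2ab+O(\eta)$. The vertices $(-u_1,0)$, $(a+u_2,0)$, $(a+u_3,b)$, $(-u_4,b)$ have
distance matrix $D_0$. Apply \eqref{eq:L} and let $\eta\to0$.

It remains to show that $\kappa>0$. Suppose that $y_1,\dots,y_4\in S$ have sides $a,b\geq r$ and legs $u_i$.
Sending the closed ball of radius $u_i$ around $y_i$ to the $i$th corner of $[0,a]\times[0,b]$ is $1$-Lipschitz.
As in Lemma~\ref{lem:chart}, this map extends to a $1$-Lipschitz map from $S$ to the $\ell^1$ rectangle.
The part of a geodesic from $y_i$ to $y_{i+1}$ which lies between the two balls has the length of the
corresponding side, so it is mapped onto this side. Some loop of $S$ thus goes once around the boundary. As $S$ is
simply connected, the map is onto, and $N_\rho\geq r^2/\rho^2$ for all $\rho$. With $\rho=\sqrt{C_1}/r$,
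\eqref{eq:pack} bounds the probability of this event by $e^{-r^4/C_1}$. Comparing with the lower bound gives $\kappa>0$.
\end{proof}

\subsection{The $k$-point function}
Consider maps $H$ with positive edge lengths, and write $|\partial f|$ for the length of the contour of a
face $f$. For a $k$-point metric $D$, let $A_\epsilon(D)$ be the infimum of $\sum_f|\partial f|^2$ over the
maps $H$ which have $k$ vertices with a distance matrix $D'$ satisfying $\|D'-D\|<\epsilon$. The
\emph{filling area} of $D$ is
\[
A(D)=\lim_{\epsilon\to0}A_\epsilon(D)\in[0,\infty].
\]
Measuring area by squared perimeters is customary in coarse geometry \cite{Bow}. Note that $A(rD)=r^2A(D)$.

\begin{lem}\label{lem:fill}
Almost surely, for all $\rho>0$ and every matrix $D$ of distances between finitely many points of $S$,
\[
A(D)\leq C\rho\Big(\rho N_\rho+\sum_{i<j}D_{ij}\Big).
\]
\end{lem}
\begin{proof}
Almost surely, $S$ is a Gromov--Hausdorff limit of rescaled quadrangulations. So it is enough to prove the
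following. Let $Q$ be a quadrangulation with marked vertices at distances $D\neq0$, and let $\rho\geq1$ be an
integer. Take a maximal set of vertices at mutual distances $>\rho$, containing a marked vertex, and let $n$ be
its cardinality. Then $Q$ has a connected subgraph $H$ in which the marked vertices are at distances $D$, with
$\sum_f|\partial f|^2\leq C\rho(\rho n+\sum D_{ij})$.

Start from a subgraph $H_0$ made of one geodesic for each pair of marked vertices, and of $n-1$ paths of length
$\leq2\rho+1$ which connect the $n$ chosen vertices. It has at most $3\rho n+\sum D_{ij}$ edges, and each
vertex of $Q$ is within distance $\rho$ of it.

Suppose that the current subgraph has a face of degree $L>100\rho$. View this face as a quadrangulated disk
with boundary $\mathbf Z/L\mathbf Z$, and assign to each vertex of the disk a nearest boundary vertex. Some edge
has its ends assigned to points at cyclic distance $\geq L/4$. Indeed, otherwise the increments along edges,
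taken in $(-L/4,L/4)$, would sum to $0$ around each quadrangle, whereas they sum to $L$ around the boundary.
This edge provides a simple path of length $\leq3\rho$ through the interior of the disk, which we add to the
subgraph. It splits the face into two faces of degrees $L',L''\geq L/4$, with $L'+L''\leq L+6\rho$.

Repeat this until all degrees are at most $100\rho$. The sum of $L-6\rho$ over the pieces of a face of $H_0$
never increases, and each new piece has $L\leq2(L-6\rho)$. So the sum of the degrees at most doubles, and
$\sum_f|\partial f|^2\leq400\rho\,(3\rho n+\sum D_{ij})$.
\end{proof}

\begin{theo}[Area law for $k$ points]\label{theo:k}
There is an absolute constant $c>0$ such that, for every $k\geq2$ and every $k$-point metric $D$,
\begin{align*}
\lim_{\epsilon\to0}\ \liminf_{r\to\infty}\ \frac1{r^4}\log\PP(\|\Delta_k-rD\|<\epsilon r)&\geq-\frac{\kappa}{64}\,A(D)^2,\\
\lim_{\epsilon\to0}\ \limsup_{r\to\infty}\ \frac1{r^4}\log\PP(\|\Delta_k-rD\|<\epsilon r)&\leq-c\,A(D)^2 .
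\end{align*}
\end{theo}
\begin{proof}
Let $H$ be a map with edge lengths $\lambda_e$. In its barycentric subdivision, give colour $1$ to the vertices
of $H$, colour $2$ to the midpoints of edges and colour $4$ to the centres of faces. Insert a vertex of colour
$3$ in each edge with colours $2,4$. A triangle associated with an edge $e$ and a face $f$ becomes a
quadrangle. Give length $\lambda_e/2$ to its edges of types $1,3$, and length $|\partial f|/4$ to those of types $2,4$.
We obtain a pattern of area $\frac14\sum_f|\partial f|^2$. A path which leaves $H$ into $f$ and returns has
length at least $|\partial f|/2$, so distances between vertices of $H$ are unchanged. The lower bound
now follows from \eqref{eq:L}.

For the upper bound, take a finite $\alpha$ with $0<\alpha\leq A_{2\epsilon}(D)$. If $S$ contains points whose
distance matrix $D'$ satisfies $\|D'-rD\|<\epsilon r$, then $A(D')\geq\alpha r^2$. Apply
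Lemma~\ref{lem:fill} with $\rho=B/(r\sqrt\alpha)$. The term $\rho\sum D'_{ij}$ stays bounded as $r\to\infty$. So for $r$ large,
\[
N_\rho\geq n:=\Big\lceil\frac{\alpha^2r^4}{2CB^2}\Big\rceil,\qquad\text{with}\quad n\rho^4\geq\frac{B^2}{2C}.
\]
We choose $B^2=2CC_1$ and conclude with \eqref{eq:pack}.
\end{proof}

\begin{rmk}
There are exactly three regimes. If $D$ embeds in a tree, then $A(D)=0$: replace the tree by thin tubes tiled
with small squares. This covers all metrics with $k\leq3$, which is why the area law is not seen in
\cite{BG08,FG}. If $D$ is not a limit of metrics of planar graphs, then $A(D)=\infty$. In all other cases
$0<A(D)<\infty$. Indeed, keeping only geodesics in $H$ gives $A(D)\leq(2\sum_{i<j}D_{ij})^2$. Also, by the
four-point condition for trees, some quadruple of $D$ has $ab>0$, and Theorems~\ref{theo:four} and \ref{theo:k}
then give $A(D)\geq8ab$.
\end{rmk}

\section{Applications}

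\subsection{Gromov hyperbolicity}
The Gromov hyperbolicity $\delta(S)$ is the maximum of $\min(a,b)$ over all quadruples of points of $S$. It
measures how far $S$ is from being a tree. The event $\delta(S)\geq r$ is the event $E_r$ with $\alpha=\eta=1$.
So \eqref{eq:U} and Theorem~\ref{theo:four} give an intrinsic meaning to our constant.

\begin{prop}
As $r\to\infty$, we have $\PP(\delta(S)\geq r)=\exp(-\kappa r^4+o(r^4))$.
\end{prop}

\subsection{The grand-canonical four-point function}
Consider the generating function $G_D(g)$ of four-pointed quadrangulations with distance matrix $D$, counted with
a weight $g$ per face. By \eqref{eq:tutte} and the convergence to $S$, its scaling limit as $g\to1/12$ is, up
to normalizations of mass and length, the measure
\[
\cG(U)=\int_0^\infty v^{1/2}e^{-v}\,\PP(v^{1/4}\Delta_4\in U)\,dv .
\]

\begin{prop}\label{prop:gc}
For $U$ as in Theorem~\ref{theo:four},
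\[
\lim_{r\to\infty}\frac1{r^2}\log\cG(rU)=-2\sqrt\kappa\,\inf_{D\in U}a(D)\,b(D).
\]
\end{prop}
\begin{proof}
Let $\alpha$ be the infimum. The range $v>r^3$ is negligible. For $v\leq r^3$, Theorem~\ref{theo:four} gives
$\PP(v^{1/4}\Delta_4\in rU)=\exp(-(\kappa\alpha^2+o(1))r^4/v)$, uniformly in $v$. The result follows by Laplace's
method, since $\inf_{v>0}(v+\kappa\alpha^2r^4/v)=2\sqrt\kappa\,\alpha r^2$.
\end{proof}

A sphere covers the rectangle twice, so $\sqrt\kappa$ may be read as a surface tension.

\subsection{Absence of a closed formula}
Let now $G_D(g)$ be the four-point function either of quadrangulations, or of general planar maps counted with
a weight $g$ per edge. In both cases we use the parametrization of \cite{BG08,FG},
\[
g=x\,\frac{1+x+x^2}{(1+4x+x^2)^2},\qquad 0<x<1 .
\]
Say that $G_D$ is \emph{elementary} on a cone $\mathcal C$ if there is an integer $q\geq1$ such that, for the
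integer points $D\in\mathcal C$ of each residue class modulo $q$, it is a fixed rational function of $x^{1/q}$,
of the $D_{ij}$ and of the $x^{D_{ij}/q}$. The two- and three-point functions are elementary in this sense,
with $q=2$ \cite{BG08,FG}. In the continuum, an \emph{exponential polynomial} is a finite sum of terms
$P(D)e^{L(D)}$, with $P$ a polynomial and $L$ a real linear form.

\begin{theo}\label{theo:nogo}
Let $\mathcal C\subset\mathbf R^6$ be a non-empty open cone of four-point metrics.

(A): There are no exponential polynomials $F_1$ and $F_2\not\equiv0$ such that $\cG$ has density $F_1/F_2$ on
$\mathcal C\setminus\{F_2=0\}$. The same holds for any measure lying between two positive multiples of $\cG$.

(B): The four-point functions of quadrangulations and of general planar maps are not elementary on $\mathcal C$.
\end{theo}
\begin{proof}
(A) Choose a point of $\mathcal C$ at which $ab>0$, the distinct linear forms in $F_1$ and $F_2$ take distinct
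values, and the top-degree parts of their polynomial coefficients do not vanish. Let $U$ be a small
neighbourhood of this point. On $rU$, for $r$ large, one term dominates $F_2$, so that
$e^{-O(r)}\leq|F_2|\leq e^{O(r)}$. The same holds for $F_1$ unless it is zero. The mass of $rU$ is thus either
$0$ or at least $e^{-O(r)}$. Both cases contradict Proposition~\ref{prop:gc}.

(B) Put $x=e^{-\epsilon}$, so that $1-12g\sim\epsilon^4/36$. Let $\nu_\epsilon$ be the measure which gives mass
$\epsilon^6G_D$ to the point $\epsilon D$. For quadrangulations, $\nu_\epsilon$ converges to a multiple of
$\cG$, up to a change of the unit of length.

For general maps we use the Ambj\o rn--Budd coupling \cite{AB13} between a pointed map with $N$ edges and a pointed
quadrangulation with $N$ faces. The vertices of the map are the vertices of the quadrangulation which are not
local maxima of the distance to the marked vertex. Their distances in the two objects differ uniformly by
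$o(N^{1/4})$, in probability \cite[proof of Theorem~1]{BJM}. They include every vertex of the Schaeffer tree whose first child has a
larger label. This is a pattern of two consecutive steps of the labelled contour. For independent steps, it
fails to occur with frequency $\geq c$ in a given window of length proportional to $N$ with exponentially small
probability, and conditioning on a Dyck path costs only a polynomial factor. So the limits of the vertex
measure lie between $c\mu$ and $C\mu$. Hence the subsequential limits of $\nu_\epsilon$ lie between two
positive multiples of $\cG$, again up to the unit of length.

Suppose now that $G_D$ is elementary on $\mathcal C$. On each residue class where it is not zero, expand
its numerator and denominator in powers of $\epsilon$ at fixed $X=\epsilon D$. This gives
$G_D=\epsilon^l(F_1(X)/F_2(X)+o(1))$, locally uniformly away from $\{F_2=0\}$, with $F_1,F_2$ non-zero
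exponential polynomials. Since $G_D\geq0$ and the $\nu_\epsilon$ have bounded mass, $l\geq0$ for every class.
Away from the zeros of the denominators, any limit of $\nu_\epsilon$ therefore has density
$q^{-6}\sum F_1/F_2$ on $\mathcal C$, where the sum runs over the classes with $l=0$. This contradicts (A).
\end{proof}

\section{Conclusion}

We have shown that the multi-point functions of planar maps change in nature as soon as the prescribed
distances no longer fit in a tree. Their decay is then governed by the area of a minimal filling, and this
rules out formulas of the kind known for two and three points.

Two questions are left open. The first is the value of $\kappa$, which we obtain only as the limit
\eqref{eq:kappa}. The second is the exact rate for $k\geq5$, where Theorem~\ref{theo:k} leaves a constant factor
between the two bounds. By analogy with first passage percolation \cite{Ve}, we expect this rate to be the square
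of the solution of a Plateau problem, for some notion of area on normed planes. Theorem~\ref{theo:four}
identifies the candidate for this area on the $\ell^1$ plane only.

\end{document}
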